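\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\An}{\mathrm{A}}
\newcommand{\EE}{\mathrm{E}_8}
\newcommand{\EL}{\mathrm{E}_7^{\mathrm{L}}}
\newcommand{\EA}{\mathrm{E}_7^{\mathrm{A}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eo}{e_\varnothing}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Pic}{\mathrm{Pic}}

\title{Tetrahedra and Rational Elliptic Surfaces\\ via Projection from a Line}
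\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of Rudenko's correspondence between projective tetrahedra and rational elliptic surfaces with two fibers of type $I_2$, under which edge lengths and dihedral angles become periods. Both objects are classified by the same configuration of twelve points on a projective line. For a tetrahedron the configuration is obtained by projecting from a line that meets two opposite edges. The proof uses $2\times2$ matrices and the Riemann--Roch theorem, and needs no Torelli theorem.
\end{abstract}

\section{Introduction}

\subsection{Lengths, angles and periods}

The dihedral angles of a spherical or hyperbolic tetrahedron are complicated functions of its edge lengths. Nevertheless, the two sets of quantities satisfy some simple relations. For instance, Rudenko \cite{Rud22} found that the exponentiated perimeters of the four faces have the same cross-ratio as the exponentiated solid angles. He explained this identity, together with the Regge symmetry, by attaching an algebraic surface to the tetrahedron.

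The complexification of a non-Euclidean tetrahedron is a \emph{projective tetrahedron} $T$, formed by a quadric and four planes in $\PP^3$. Its lengths and angles are recorded by characters $\LL_T$ and $\An_T$ of two lattices of type $E_7$ inside $E_8$. A \emph{$D_6$-surface} is a rational elliptic surface with two fibers $F_1,F_2$ of type $I_2$. Restriction of line bundles to these fibers gives characters $\Res_{F_1}$ and $\Res_{F_2}$ of the same two lattices. All definitions are recalled in \S\ref{SecLengthAngle} and \S\ref{SecSurfaces}. Our aim is to give a simple proof of the main result of \cite{Rud22}.

\begin{theorem}[{Rudenko, \cite[Theorem 1.9]{Rud22}}]\label{Main}
Generic marked projective tetrahedra are in a $W(D_6)$-equivariant bijection $T\mapsto(X_T,F_1,F_2)$ with generic marked $D_6$-surfaces, under which
\[
\LL_T=\Res_{F_1},\qquad \An_T=\Res_{F_2}.
\]
\end{theorem}

\subsection{Twelve points on a line}

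Let $E_{ij}$ and $E_{ji}$ be the points where the edge $(A_iA_j)$ of $T$ meets the quadric. The planes containing the line $(E_{12}E_{34})$ form a pencil $\PP^1$ with twelve distinguished members:
\begin{itemize}
\item eight planes passing through the points $E_{ij}$ of the other four edges;
\item two planes containing the edges $(A_1A_2)$ and $(A_3A_4)$;
\item two planes tangent to the quadric.
\end{itemize}
If the first pair is placed at $0$ and $\infty$, the coordinates of the eight planes are monomials in the exponentiated lengths. If the second pair is placed at $0$ and $\infty$, they are monomials in the exponentiated angles. The eight planes are the zeros of two binary quartics $P_+,P_-$, the two pairs are the zeros of binary quadratics $N_1,N_2$, and
\begin{equation}\label{Relation}
P_+-P_-=N_1N_2 .
\end{equation}
This relation also produces the surface. On the Hirzebruch surface $\Sigma_2$, with fiber coordinate $\zeta$, the curves
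\[
\{\zeta=P_+/N_1\}\cup\{\zeta=\infty\}\qquad\text{and}\qquad\{\zeta=0\}\cup\{\zeta=N_2\}
\]
meet over the zeros of $P_+P_-$, and $X_T$ is the blow-up of these eight points.

\subsection{Earlier work}

The only proof of Theorem~\ref{Main} known to us is the original one. It presents both moduli spaces as double covers of an open subset of a torus. This step uses Looijenga's Torelli theorem and the surjectivity of the period map \cite{Loo81}, classification results for cubic pencils and conic bundles, and a discriminant identity in six variables. A surface is then constructed for a sufficiently general tetrahedron, its periods are found by four chains of cross-ratio identities, and the resulting rational map is extended. The argument below uses none of these ingredients and treats every generic tetrahedron directly.

Several of the ideas we use are not new. The conic bundle with eight singular fibers, the function $P_+/P_-$ on its base, and the contraction to $\Sigma_2$ occur in \cite[\S\S3.3--3.4]{Rud22}. The class of our pencil of planes is one of the generators of the Picard lattice in \cite[\S4.2]{Rud22}, and the quadric is recovered from the lengths in \cite[\S2.4]{Rud22}. For a hyperbolic tetrahedron, $(E_{12}E_{34})$ is the ``firepole'' of Leibon's ideal octahedron. Our formula \eqref{TableS} is an algebraic counterpart of his computation of the angles around it, see \cite[\S\S3.2--3.3]{Moh03} and \cite{DL03}. The Riemann--Roch arguments in \S\ref{SecSurfaces} are of a kind standard for anticanonical surfaces, cf.\ \cite{Loo81}. What we add is that one projection displays the lengths and the angles together, and that its image classifies both the tetrahedron and the surface.

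For other approaches to the Regge symmetry and the group $W(D_6)$, see \cite{AI19}, \cite{DL03} and \cite{VW26}.

\subsection{Notation and conventions}

The ground field is $\C$. Tetrahedra, configurations and surfaces are considered up to isomorphism. A \emph{character} of a lattice is a homomorphism to $\C^\times$, and a \emph{root} is a vector of square $-2$. A \emph{coordinate} on a smooth rational curve is an isomorphism with $\C\cup\{\infty\}$. For a quadratic form $q$ we put $\langle u,v\rangle=q(u+v)-q(u)-q(v)$. The determinant of $x,y\in\C^2$ is written $x\wedge y$. References to \cite{Rud22} follow the numbering of the arXiv version.

\section{Projective tetrahedra and configurations on a line}

\subsection{The lattice $\mathrm{E}_8$}

Let $I=\{1,2,3,4\}$. The eight subsets $U\subset I$ of even size form a three-dimensional affine space over $\mathbb F_2$. Four of them form a plane when they cover each element of $I$ an even number of times. Take orthogonal vectors $e_U$ with $e_U^2=-2$. Together with the half-sums $\frac12\sum e_U$ over the planes, they generate the even unimodular lattice $\EE$. Put
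\[
\EL=e_I^\perp,\qquad \EA=\eo^\perp .
\]
The group $W(D_6)$ consists of the isometries of $\EE$ that fix $e_I$ and $\eo$.

We will use a second basis, indexed by the set $J=J_+\cup J_-$ of ordered pairs, where $J_+=\{13,31,24,42\}$ and $J_-=\{14,41,23,32\}$:
\begin{equation}\label{Basis}
\begin{aligned}
\eps_{13},\ \eps_{31}&=\pm\tfrac12e_{13}+\tfrac14(-e_{12}+e_{34}-\eo-e_I),\\
\eps_{24},\ \eps_{42}&=\pm\tfrac12e_{24}+\tfrac14(+e_{12}-e_{34}-\eo-e_I),\\
\eps_{14},\ \eps_{41}&=\pm\tfrac12e_{14}+\tfrac14(-e_{12}-e_{34}+\eo-e_I),\\
\eps_{23},\ \eps_{32}&=\pm\tfrac12e_{23}+\tfrac14(+e_{12}+e_{34}+\eo-e_I).
\end{aligned}
\end{equation}
Here and below the upper sign goes with the first of the two labels. Put $\eps_\alpha^*=\eps_\alpha$ for $\alpha\in J_+$ and $\eps^*_\alpha=-\eps_\alpha$ for $\alpha\in J_-$. The signs in brackets form a Hadamard matrix, so the $\eps_\alpha$ are orthogonal of square $-1$. Moreover,
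\begin{equation}\label{Sums}
\sum\eps_\alpha=-2e_I,\qquad\sum\eps_\alpha^*=-2\eo .
\end{equation}

\begin{lemma}\label{LemmaLattice}
The lattice $\EE$ is generated by $e_I$ and the vectors $\eps_\alpha\pm\eps_\beta$. The lattice $\EL$ is generated by $\eo$ and the $\eps_\alpha-\eps_\beta$, and $\EA$ is generated by $e_I$ and the $\eps^*_\alpha-\eps^*_\beta$.
\end{lemma}

\begin{proof}
We have $\eps_{ij}-\eps_{ji}=\pm e_{ij}$. The vectors $\eps_{13}+\eps_{31}$, $\eps_{13}-\eps_{24}$, $\eps_{13}-\eps_{14}$, $\eps_{13}-\eps_{23}$ are signed half-sums over planes. Hence all $\eps_\alpha\pm\eps_\beta$ lie in $\EE$. With $e_I$ they generate the usual model of $E_8$: the vectors whose coordinates are all in $\Z$ or all in $\frac12+\Z$ and have even sum. This lattice is unimodular, so it is the whole of $\EE$. By \eqref{Sums}, $\EL$ consists of the vectors with coordinate sum $0$, and such a vector has integer coordinates after subtracting $\eo$ if necessary. The same argument in the basis $\eps^*_\alpha$ applies to $\EA$.
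\end{proof}

\subsection{The length and angle functions}\label{SecLengthAngle}

\begin{definition}
A \emph{projective tetrahedron} in $\PP^3=\PP(V)$ is a smooth quadric $Q=\{q=0\}$ with four planes $H_1,\dots,H_4$ in general position, such that no $H_i$ is tangent to $Q$ and no vertex $A_i=\bigcap_{j\ne i}H_j$ is on $Q$. A \emph{marking} names the two points of each $Q\cap(A_iA_j)$ as $E_{ij},E_{ji}$, and names the two rulings of $Q$ as left and right. The latter choice is the \emph{orientation} of $Q$.
\end{definition}

Choose vectors $v_i$ with $A_i=[v_i]$ and $q(v_i)=1$. The two roots of $q(v_i-av_j)=1-\langle v_i,v_j\rangle a+a^2$ are inverse to each other. So there are numbers $a_{ij}=a_{ji}\in\C^\times$ with
\begin{equation}\label{DefA}
E_{ij}=[v_i-a_{ij}v_j],\qquad q(v_i)=1,\qquad\langle v_i,v_j\rangle=a_{ij}+a_{ij}^{-1}.
\end{equation}
Similarly, choose $h_k\in V$ orthogonal to $H_k$ with $q(h_k)=1$. Let $L_p$ and $R_p$ be the left and right lines through $p\in Q$. The line polar to $(A_iA_j)$ meets $Q$ at $L_{E_{ij}}\cap R_{E_{ji}}$ and $L_{E_{ji}}\cap R_{E_{ij}}$. So there are numbers $b_{ij}=b_{ji}\in\C^\times$ with
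\begin{equation}\label{DefB}
L_{E_{ij}}\cap R_{E_{ji}}=[h_k-b_{ij}h_l]\qquad\text{for every even permutation }ijkl.
\end{equation}

\begin{definition}
The \emph{length function} $\LL_T\colon\EL\to\C^\times$ and the \emph{angle function} $\An_T\colon\EA\to\C^\times$ of a marked projective tetrahedron are
\begin{equation}\label{DefLA}
\LL_T\Bigl(\sum\nu_Ue_U\Bigr)=\prod_{i<j}a_{ij}^{2\nu_{ij}},\qquad
\An_T\Bigl(\sum\nu_Ue_U\Bigr)=\prod_{i<j}b_{ij}^{2\nu_{ij}}.
\end{equation}
A character of $\EL$ is \emph{generic} if the roots in its kernel are exactly $\pm\eo$. The tetrahedron $T$ is \emph{generic} if $\LL_T$ is.
\end{definition}

The parity condition defining planes makes \eqref{DefLA} independent of the signs of the $v_i$ and $h_k$.

These are the functions of \cite[\S2.3]{Rud22}, where $a_{ij}$ is written as a cross-ratio on the double cover of the edge. Indeed, let $n,n'$ represent $E_{ij},E_{ji}$, with $\langle n,n'\rangle=1$. The double cover is the conic $z\mapsto z^{-1}n+zn'$. If $v_i,v_j$ have parameters $z_i,z_j$, then $a_{ij}=z_i/z_j$, which is that cross-ratio. The same applies to $b_{ij}$, and the parity rule in \eqref{DefB} is the one in Rudenko's formula for $\An_T(e_{ij})$.

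Following \cite[\S2.4]{Rud22}, $W(D_6)$ acts on generic marked tetrahedra by a continuous lift of the action $\LL\mapsto\LL\circ w^{-1}$ on length functions. We take the lift in which the reflection in $e_{12}$ exchanges the names $E_{12}$ and $E_{21}$. Its existence and uniqueness will be proved in \S\ref{SecProof}.

\subsection{Cho--Kim configurations}

\begin{definition}
A \emph{Cho--Kim configuration} $c$ on a projective line consists of eight distinct points $z_\alpha$, $\alpha\in J$, and two ordered pairs $p_1\ne p_1'$ and $p_2\ne p_2'$, subject to the following condition. The relation $P_+-P_-=N_1N_2$ holds for some binary quartics $P_\pm$ with divisors $\sum_{\alpha\in J_\pm}z_\alpha$ and some binary quadratics $N_k$ with divisors $p_k+p_k'$.
\end{definition}

The name comes from the Cho--Kim function of \cite[Definition 1.6]{Rud22}, whose role is played by $P_+/P_-$. The two pairs may overlap each other. They avoid the points $z_\alpha$, because exactly one of $P_+,P_-$ vanishes at $z_\alpha$.

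Let $t$ be a coordinate with zero $p_1$ and pole $p_1'$, and $s$ a coordinate with zero $p_2$ and pole $p_2'$. Write $t_\alpha=t(z_\alpha)$ and $s_\alpha=s(z_\alpha)$.

\begin{lemma}\label{LemmaConfiguration}
There are unique characters $\LL_c$ of $\EL$ and $\An_c$ of $\EA$ with
\[
\LL_c(\eps_\alpha-\eps_\beta)=t_\alpha/t_\beta,\qquad
\An_c(\eps^*_\alpha-\eps^*_\beta)=s_\alpha/s_\beta,\qquad
\LL_c(\eo)=\An_c(e_I)=1 .
\]
The pair $(\LL_c,\An_c)$ determines $c$.
\end{lemma}

\begin{proof}
The function $P_+/P_-$ equals $1$ at $t=0$ and at $t=\infty$, so $\prod_{J_+}t_\alpha=\prod_{J_-}t_\alpha$. The first formula defines a character of the span of the $\eps_\alpha-\eps_\beta$, and by \eqref{Sums} this character is trivial on $2\eo$. By Lemma~\ref{LemmaLattice} it has a unique extension to $\EL$ that is trivial on $\eo$. The case of $\An_c$ is the same.

The character $\LL_c$ determines $(z_\alpha;p_1,p_1')$ up to a projective transformation, and $\An_c$ does so for $(z_\alpha;p_2,p_2')$. A projective transformation is determined by its values at the $z_\alpha$, which proves the last claim.
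\end{proof}

We call $c$ \emph{generic} if $\LL_c$ is generic.

\subsection{Projection from the line $(E_{12}E_{34})$}

For the moment let $v_1,\dots,v_4$ be a basis of $V$ and let $a_{ij}=a_{ji}$ be arbitrary nonzero numbers. Define $q$ and $E_{ij}$ by \eqref{DefA}, and a character $\LL$ by \eqref{DefLA}. The form $q$ may be degenerate. Put
\[
n=v_1-a_{12}v_2,\qquad n'=v_3-a_{34}v_4,\qquad\overline V=V/(\C n+\C n').
\]
For $\alpha\in J$ let $z_\alpha\in\PP(\overline V)$ be the image of $E_\alpha$. Let $p_1,p_1'$ be the images of $[v_1],[v_3]$. Since $q(n)=q(n')=0$, the quadratic form
\[
g(v)=\langle v,n\rangle\langle v,n'\rangle-\langle n,n'\rangle\,q(v)
\]
does not change when multiples of $n$ or $n'$ are added to $v$. We view it as a form on $\overline V$.

\begin{lemma}\label{LemmaLengths}
\begin{enumerate}
\item For a coordinate $t$ with zero $p_1$ and pole $p_1'$ we have $t_\alpha/t_\beta=\LL(\eps_\alpha-\eps_\beta)$.
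\item There are forms $P_\pm$ and $N_1$ with divisors $\sum_{J_\pm}z_\alpha$ and $p_1+p_1'$ such that $P_+-P_-=N_1g$.
\item If $g$ is nondegenerate on $\overline V$, then $q$ is nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent the elements of $\overline V$ by $v=t_0v_1-t_1v_3$ and put $t=t_1/t_0$. In $\overline V$ we have $v_1=a_{12}v_2$ and $v_3=a_{34}v_4$, so \eqref{DefA} gives
\begin{equation}\label{TableT}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
\alpha&13,\ 31&24,\ 42&14,\ 41&23,\ 32\\\hline
t_\alpha&a_{13}^{\pm1}&a_{24}^{\pm1}a_{12}a_{34}^{-1}&a_{14}^{\pm1}a_{34}^{-1}&a_{23}^{\pm1}a_{12}
\end{array}
\end{equation}
By \eqref{Basis}, the exponent of $a_{ij}$ in $t_\alpha$ is the coefficient of $e_{ij}$ in $2\eps_\alpha-\eps_{13}-\eps_{31}$. This proves the first claim.

The vectors $v$, $v-t_0n+t_1n'$, $v+t_1n'$, $v-t_0n$ are the lifts of $v\in\overline V$ to the edges $13$, $24$, $14$, $23$. Hence the quartics
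\[
P_+=q(v)\,q(v-t_0n+t_1n'),\qquad P_-=q(v+t_1n')\,q(v-t_0n)
\]
have the required divisors. Expanding, we get
\begin{align*}
P_+&=q(v)\bigl(q(v)-t_0\langle v,n\rangle+t_1\langle v,n'\rangle-t_0t_1\langle n,n'\rangle\bigr),\\
P_-&=\bigl(q(v)+t_1\langle v,n'\rangle\bigr)\bigl(q(v)-t_0\langle v,n\rangle\bigr),
\end{align*}
so $P_+-P_-=t_0t_1\,g(v)$.

Finally, let $u\neq0$ lie in the radical of $q$. If $u\notin\C n+\C n'$, its image is a nonzero vector in the radical of $g$. Otherwise $\langle n,n'\rangle=0$ and the linear forms $\langle\cdot,n\rangle$, $\langle\cdot,n'\rangle$ are dependent, so $g$ is a multiple of a square. In both cases $g$ is degenerate.
\end{proof}

Now suppose that the data come from a marked projective tetrahedron $T$. The points $L_{E_{12}}\cap R_{E_{34}}$ and $L_{E_{34}}\cap R_{E_{12}}$ are distinct, because $E_{12}\neq E_{34}$. The tangent planes to $Q$ at these points contain $E_{12}$ and $E_{34}$, so they project to distinct points $p_2$ and $p_2'$ of $\PP(\overline V)$. Reversing the orientation of $Q$ exchanges $p_2$ and $p_2'$. Put
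\[
c(T)=(z_\alpha;\,p_1,p_1';\,p_2,p_2').
\]

\begin{lemma}\label{LemmaAngles}
The divisor of $g$ is $p_2+p_2'$. For a coordinate $s$ with zero $p_2$ and pole $p_2'$ we have $s_\alpha/s_\beta=\An_T(\eps^*_\alpha-\eps^*_\beta)$.
\end{lemma}

\begin{proof}
Identify $(V,q)$ with $(\mathrm{End}(\C^2),\det)$. For nonzero $x,y\in\C^2$ let $m_{x,y}$ be the operator $\xi\mapsto(x\wedge\xi)\,y$, and denote by $(x,y)$ the corresponding point of $Q$. After transposing if necessary, the left lines are those along which the kernel $\C x$ is constant. For any $v\in V$,
\[
\langle v,m_{x,y}\rangle=vx\wedge y,
\]
as one sees by expanding $(v+m_{x,y})x\wedge(v+m_{x,y})\xi$. Thus $h_k\in\mathrm{SL}_2(\C)$, and $(x,y)\in H_k$ exactly when $h_kx$ is proportional to $y$. By \eqref{DefB}, the operator $h_k-b_{ij}h_l$ has the same kernel as $E_{ij}$:
\begin{equation}\label{Eigen}
h_k\xi=b_{ij}\,h_l\xi\qquad\text{if $E_{ij}=(\xi,\eta)$ and $ijkl$ is even.}
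\end{equation}

Write $n=m_{x,y}$ and $n'=m_{x',y'}$. The two tangent planes have equations $\varphi(v)=vx\wedge y'$ and $\varphi'(v)=vx'\wedge y$. Since $\langle n,n'\rangle=(x\wedge x')(y\wedge y')$, the Pl\"ucker relation gives
\[
g(v)=(vx\wedge y)(vx'\wedge y')-(vx\wedge vx')(y\wedge y')=\varphi(v)\,\varphi'(v).
\]
This is the first claim.

In what follows $j\in\{1,2\}$ and $l\in\{3,4\}$. As $E_{12}\in H_l$ and $E_{34}\in H_j$, we can write $h_lx=d_ly$ and $h_jx'=d_jy'$. By \eqref{Eigen}, $d_3/d_4=b_{12}$ and $d_1/d_2=b_{34}$. For $\alpha\in J$ the point $E_\alpha=(\xi,\eta)$ lies on one of the edges $H_j\cap H_l$, so $h_j\xi=\mu_j\eta$ and $h_l\xi=\mu_l\eta$ for some $\mu_j,\mu_l$. Since $h_j$ and $h_l$ preserve $\wedge$,
\begin{align*}
\varphi(m_{\xi,\eta})&=(\xi\wedge x)(\eta\wedge y')=\mu_ld_l\,(\eta\wedge y)(\eta\wedge y'),\\
\varphi'(m_{\xi,\eta})&=(\xi\wedge x')(\eta\wedge y)=\mu_jd_j\,(\eta\wedge y)(\eta\wedge y').
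\end{align*}
These do not both vanish, because $E_\alpha\notin(E_{12}E_{34})$. Hence $\varphi/\varphi'$ takes the value $\mu_ld_l/(\mu_jd_j)$ at $z_\alpha$. The permutations $1342$, $2431$, $1423$, $2314$ are even. So by \eqref{Eigen} the ratio $\mu_l/\mu_j$ equals $b_{13}^{\pm1}$, $b_{24}^{\pm1}$, $b_{14}^{\mp1}$, $b_{23}^{\mp1}$ on the four edges. For $s=d_2\varphi/(d_4\varphi')$ we obtain
\begin{equation}\label{TableS}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
\alpha&13,\ 31&24,\ 42&14,\ 41&23,\ 32\\\hline
s_\alpha&b_{13}^{\pm1}&b_{24}^{\pm1}b_{12}b_{34}^{-1}&b_{14}^{\mp1}b_{12}&b_{23}^{\mp1}b_{34}^{-1}
\end{array}
\end{equation}
By \eqref{Basis}, the exponent of $b_{ij}$ in $s_\alpha$ is the coefficient of $e_{ij}$ in $2\eps^*_\alpha-\eps_{13}-\eps_{31}$. This proves the second claim.
\end{proof}

\begin{proposition}\label{PropTetrahedra}
The map $T\mapsto c(T)$ is a bijection from generic marked projective tetrahedra to generic Cho--Kim configurations. It satisfies $\LL_{c(T)}=\LL_T$ and $\An_{c(T)}=\An_T$.
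\end{proposition}

\begin{proof}
If $T$ is generic, the points $z_\alpha$ are distinct, since $\eps_\alpha-\eps_\beta$ is a root other than $\pm\eo$ for $\alpha\neq\beta$. By Lemmas~\ref{LemmaLengths} and~\ref{LemmaAngles}, $c(T)$ is a Cho--Kim configuration with characters $\LL_T$ and $\An_T$.

Conversely, let $c$ be generic. The map $\sum\nu_Ue_U\mapsto(2\nu_{ij})$ embeds $\EL/\Z\eo$ in $\Z^6$. As $\C^\times$ is divisible, $\LL_c$ extends to $\Z^6$, so it is given by \eqref{DefLA} for some $a_{ij}$. Two such choices differ by signs with product $1$ around each face, that is, by changes $v_i\mapsto-v_i$. Therefore \eqref{DefA} gives the only possible quadric, vertices and points $E_{ij}$. We check that they form a tetrahedron.

By Lemma~\ref{LemmaLengths}(1) we may identify $\PP(\overline V)$ with the line of $c$ so that the points $z_\alpha,p_1,p_1'$ match. The pencil spanned by the coprime quartics $P_+,P_-$ has only one member vanishing at $p_1$. Hence $g$ is a nonzero multiple of the form $N_2$ of $c$, and $Q$ is smooth by Lemma~\ref{LemmaLengths}(3). The vertices are not on $Q$, and $E_{ij}\ne E_{ji}$ because $a_{ij}^2=\LL_c(e_{ij})\ne1$.

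Suppose that a face $(A_iA_jA_k)$ is tangent to $Q$. Then it contains a line $\{\lambda=0\}$ of $Q$. This line passes through $E_{ij}$ or $E_{ji}$, so $\lambda(v_i)/\lambda(v_j)=a_{ij}^{\pm1}$, and likewise for the other two edges. Multiplying the three ratios shows that $\LL_c$ is trivial on a root $\frac12(\pm e_{ij}\pm e_{jk}\pm e_{ik}+\eo)$, a contradiction.

Finally, by Lemma~\ref{LemmaAngles}, exactly one orientation of $Q$ orders the zeros of $g$ as $c$ does.
\end{proof}

\section{Rational elliptic surfaces and configurations on a line}

\subsection{$D_6$-surfaces and their periods}\label{SecSurfaces}

Rational elliptic surfaces are assumed to be relatively minimal and to have a section. We use the following textbook facts about such a surface $X$, see \cite{BHPV04}, \cite{SS10}. The class of a fiber is $f=-K_X$. The lattice $\Pic(X)$ has rank $10$, and $f^\perp/\Z f$ is even and negative definite. Sections are $(-1)$-curves, and components of reducible fibers are $(-2)$-curves. The Riemann--Roch formula reads $\chi(D)=1+\frac12(D^2+D\cdot f)$.

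\begin{definition}
A \emph{$D_6$-surface} is a rational elliptic surface with two chosen fibers $F_1,F_2$ of type $I_2$: each is a union of two smooth rational curves meeting transversally at two nodes. It is \emph{generic} if it has no other reducible fiber. A \emph{marking} consists of
\begin{enumerate}
\item a section $S_0$; we write $F_k=F_{k1}+F_{k2}$, where $F_{k1}$ meets $S_0$;
\item an isometry $\pi\colon f^\perp/\Z f\to\EE$ with $\pi(F_{11})=e_I$ and $\pi(F_{21})=\eo$;
\item an ordering of the nodes of each $F_k$.
\end{enumerate}
An element $w\in W(D_6)$ acts by replacing $\pi$ with $w\circ\pi$.
\end{definition}

A class orthogonal to both components of $F_k$ restricts to an element of $\Pic^0(F_k)\cong\C^\times$, and $f$ restricts trivially. This defines the \emph{period maps}
\[
\Res_{F_1}\colon\EL\to\C^\times,\qquad\Res_{F_2}\colon\EA\to\C^\times .
\]
The identification with $\C^\times$ is fixed as follows. Let $\tau$ be a coordinate on $F_{k1}$ with zero at the first node and pole at the second. For sections $S,S'$ meeting $F_{k1}$,
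\begin{equation}\label{Period}
\Res_{F_k}\bigl(\pi(S-S')\bigr)=\frac{\tau(S\cap F_{k1})}{\tau(S'\cap F_{k1})}.
\end{equation}
Since $F_1$ and $F_2$ are disjoint, $\Res_{F_1}(\eo)=\Res_{F_2}(e_I)=1$.

\begin{lemma}\label{LemmaGeneric}
A marked $D_6$-surface $X$ is generic if and only if $\Res_{F_1}$ is generic.
\end{lemma}

\begin{proof}
A component of a third reducible fiber gives a root orthogonal to $\eo$ in the kernel of $\Res_{F_1}$. Conversely, let $X$ be generic, and let $D\in f^\perp$ represent a root in this kernel. There is an exact sequence
\[
0\to\OO_X(D+K_X)\to\OO_X(D)\to\OO_{F_1}\to0 .
\]
If neither $D$ nor $-D$ were effective, this sequence and Serre duality would give $h^0=h^2=0$ and $h^1\ge1$ for $D+K_X$. But $\chi(D+K_X)=0$. So one of $\pm D$ is effective, and it is supported on fibers because $D\cdot f=0$. Thus the root $\pi(D)\in\EL$ lies in $\Z e_I+\Z\eo$, and so equals $\pm\eo$.
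\end{proof}

\begin{lemma}\label{LemmaSection}
Let $D$ be a class on a generic $D_6$-surface with $D^2=-1$, $D\cdot f=1$, and $D\cdot F_{kl}\ge0$ for all $k,l$. Then $D$ is the class of a section.
\end{lemma}

\begin{proof}
We have $\chi(D)=1$, and $h^2(D)=0$ because $(K_X-D)\cdot f<0$. So $D$ is effective, and $D=S+Z$ with $S$ a section and $Z\ge0$ supported on fibers. In
\[
0=D^2-S^2=D\cdot Z+S\cdot Z
\]
both terms on the right are nonnegative, so both vanish. Then $Z^2=0$, so $Z$ is a multiple of $f$, and $S\cdot Z=0$ forces $Z=0$.
\end{proof}

\subsection{The surface of a configuration}

The Hirzebruch surface $\Sigma_2$ is the total space of $\OO_{\PP^1}(2)$, with fiber coordinate $\zeta$, completed by a section $\sigma=\{\zeta=\infty\}$ of square $-2$. If $B$ is the class of the ruling, the anticanonical class is $2\sigma+4B$. Given a Cho--Kim configuration $c$ on the base, consider the four sections
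\begin{equation}\label{Curves}
\Gamma_{11}\colon\zeta=P_+/N_1,\qquad\Gamma_{12}\colon\zeta=\infty,\qquad\Gamma_{21}\colon\zeta=0,\qquad\Gamma_{22}\colon\zeta=N_2 .
\end{equation}
The curves $\Gamma_{k1}$ and $\Gamma_{k2}$ meet over $p_k$ and $p_k'$. By \eqref{Relation}, $\Gamma_{11}$ meets $\Gamma_{21}$ over the zeros of $P_+$ and meets $\Gamma_{22}$ over the zeros of $P_-$. These intersections are transversal, and there are no others.

Let $X_c$ be the blow-up of the eight points of $\Gamma_{11}$ over the $z_\alpha$, with exceptional curves $u_\alpha$. The strict transforms $F_{kl}$ of the $\Gamma_{kl}$ have classes
\begin{equation}\label{Classes}
\begin{aligned}
F_{11}&=\sigma+4B-\sum\nolimits_Ju_\alpha,&\qquad F_{12}&=\sigma,\\
F_{21}&=\sigma+2B-\sum\nolimits_{J_+}u_\alpha,&F_{22}&=\sigma+2B-\sum\nolimits_{J_-}u_\alpha .
\end{aligned}
\end{equation}
So $F_1=F_{11}+F_{12}$ and $F_2=F_{21}+F_{22}$ are disjoint curves of type $I_2$ in the class
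\[
f=2\sigma+4B-\sum u_\alpha=-K_{X_c}.
\]
The pencil they span is a genus one fibration. It is relatively minimal since $K_{X_c}=-f$, and the $u_\alpha$ are sections. Thus $X_c$ is a $D_6$-surface.

To mark it, take $S_0=u_{13}$ and let the first node of $F_k$ be the one over $p_k$. Define a linear map $\pi\colon\Pic(X_c)\otimes\QQ\to\EE\otimes\QQ$ by
\[
\pi(f)=\pi(B)=0,\qquad\pi(u_\alpha)=\eps_\alpha .
\]
Then $\pi(F_{11})=e_I$ and $\pi(F_{21})=\eo$ by \eqref{Sums}. The classes $u_\alpha-\frac12B$ are orthogonal of square $-1$ and form a basis of $(f^\perp/\Z f)\otimes\QQ$, so $\pi$ is an isometry on this space. The integral lattice $\pi(f^\perp)$ contains $e_I$, $\eps_\alpha-\eps_\beta$ and $\eps_\alpha+\eps_\beta=\pi(u_\alpha+u_\beta-B)$. It therefore contains the unimodular lattice $\EE$, and so equals it.

\begin{proposition}\label{PropSurfaces}
The map $c\mapsto X_c$ is a bijection from generic Cho--Kim configurations to generic marked $D_6$-surfaces. The period maps of $X_c$ are $\Res_{F_1}=\LL_c$ and $\Res_{F_2}=\An_c$.
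\end{proposition}

\begin{proof}
The ruling identifies $F_{11}$ and $F_{21}$ with the base, so in \eqref{Period} we may take $\tau=t$ and $\tau=s$ respectively. The section $u_\alpha$ meets $F_{11}$ over $z_\alpha$, which gives $\Res_{F_1}=\LL_c$. Put $u^*_\alpha=u_\alpha$ for $\alpha\in J_+$. For $\alpha\in J_-$ let $u^*_\alpha=B-u_\alpha$ be the strict transform of the line over $z_\alpha$. Then $u^*_\alpha$ is a section meeting $F_{21}$ over $z_\alpha$, and $\pi(u^*_\alpha)=\eps^*_\alpha$. This gives $\Res_{F_2}=\An_c$. Consequently $c\mapsto X_c$ is injective by Lemma~\ref{LemmaConfiguration}, and $X_c$ is generic exactly when $c$ is, by Lemma~\ref{LemmaGeneric}.

It remains to show that every generic marked $D_6$-surface $X$ has the form $X_c$. The sublattice $\Z S_0+\Z f$ is unimodular, and $\pi$ identifies its orthogonal complement with $\EE$. The same holds for the Picard lattice described above, which does not depend on $c$. We may therefore identify $\Pic(X)$ with that lattice, preserving $S_0$, $f$ and $\pi$. This gives classes $\sigma,B,u_\alpha$ on $X$. An element of $f^\perp$ is determined by its image under $\pi$ and its product with $S_0$, so \eqref{Classes} holds on $X$.

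By Lemma~\ref{LemmaSection} the $u_\alpha$ are classes of sections, which are pairwise disjoint $(-1)$-curves. Contract them. The result is a rational surface of Picard number $2$, hence a Hirzebruch surface. It contains the $(-2)$-curve $F_{12}$, so it is $\Sigma_2$. Its anticanonical class is $2\sigma+4B$, so $B$ is the class of the ruling.

By \eqref{Classes}, the images $\Gamma_{kl}$ of the $F_{kl}$ are four distinct sections of the ruling, with $\Gamma_{12}=\sigma$, $\Gamma_{11}\cdot\sigma=2$ and $\Gamma_{21}\cdot\sigma=\Gamma_{22}\cdot\sigma=0$. After a translation of $\zeta$ they take the form \eqref{Curves}, for nonzero forms $P_+,N_1,N_2$ of degrees $4,2,2$. Put $P_-=P_+-N_1N_2$. The eight contracted points are distinct and lie on $\Gamma_{11}$, so they lie over distinct points $z_\alpha$. They lie on $\Gamma_{21}$ for $\alpha\in J_+$ and on $\Gamma_{22}$ for $\alpha\in J_-$, so the divisor of $P_\pm$ is $\sum_{J_\pm}z_\alpha$. The two nodes of $F_k$ lie over two distinct zeros $p_k,p_k'$ of $N_k$. These points form a Cho--Kim configuration $c$, and $X\cong X_c$ as marked surfaces.
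\end{proof}

\begin{remark}
In \cite[\S1.3]{Rud22} a marking specifies the components $F_{11},F_{21}$ but no section. For generic surfaces this gives the same isomorphism classes. Indeed, the map $\EE\to\Z^2$, $r\mapsto(r\cdot e_I,\,r\cdot\eo)$ is onto. So adding a suitable element of $f^\perp$ to any section gives a class $D$ with $D\cdot F_{11}=D\cdot F_{21}=1$. After adding a multiple of $f$ we have $D^2=-1$, and by Lemma~\ref{LemmaSection} we can take $S_0=D$. The periods do not depend on $S_0$, and by Proposition~\ref{PropSurfaces} and Lemma~\ref{LemmaConfiguration} they determine the marked surface.
\end{remark}

\section{The correspondence}

\subsection{Proof of Theorem \ref{Main}}\label{SecProof}

Put $X_T=X_{c(T)}$. By Propositions~\ref{PropTetrahedra} and~\ref{PropSurfaces}, the map $T\mapsto X_T$ is a bijection, and
\[
\LL_T=\LL_{c(T)}=\Res_{F_1},\qquad\An_T=\An_{c(T)}=\Res_{F_2}.
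\]

It remains to identify the action on tetrahedra that corresponds to the action of $W(D_6)$ on surfaces. By Lemma~\ref{LemmaConfiguration} the pair $(\LL_T,\An_T)$ determines $T$, and the action is given by
\begin{equation}\label{Action}
\LL_{wT}=\LL_T\circ w^{-1},\qquad\An_{wT}=\An_T\circ w^{-1}.
\end{equation}
Exchanging the names $E_{12}$ and $E_{21}$ inverts $a_{12}$ and $b_{12}$, so this is how the reflection in $e_{12}$ acts.

As we saw in Proposition~\ref{PropTetrahedra}, $T\mapsto\LL_T$ is a double cover whose sheets are the orientations of $Q$. Its base consists of the generic characters for which $q$ is nondegenerate. This is a Zariski open subset of the torus $\mathrm{Hom}(\EL/\Z\eo,\C^\times)$, so it is connected. The continuous function $T\mapsto\An_T$ separates the sheets, hence the action \eqref{Action} is continuous. Any other continuous lift differs from it by a homomorphism from $W(D_6)$ to the group of order two exchanging the sheets. All reflections in $W(D_6)$ are conjugate, so such a homomorphism is trivial once it is trivial on one of them. Thus \eqref{Action} is the unique action with the properties stated in \S\ref{SecLengthAngle}, and the bijection is equivariant. \qed

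\subsection{Perimeters and solid angles}

To conclude, we recover the identity mentioned in the introduction, in the eight-point form of \cite[Theorems 1.1 and 1.7]{Rud22}, for generic tetrahedra. Let $\gamma$ run over the eight cycles in the edge graph: four triangles, three quadrilaterals and the empty cycle $0$. Put $\LL_\gamma=\prod_{ij\in\gamma}a_{ij}$. Put $\An_\gamma=\prod_{ij\notin\gamma}b_{ij}$ if $\gamma$ is a triangle, and $\An_\gamma=\prod_{ij\in\gamma}b_{ij}$ otherwise.

\begin{corollary}[Rudenko]
For a generic marked projective tetrahedron there is a projective transformation taking $\LL_\gamma$ to $\An_\gamma$ for all $\gamma$.
\end{corollary}

\begin{proof}
Let $r_\gamma=\frac12\bigl(\sum_{ij\in\gamma}e_{ij}-\eo\bigr)$ for a triangle and $r_\gamma=\frac12\sum_{ij\in\gamma}e_{ij}$ otherwise. Let $\rho=\frac14\bigl(\eo-e_I-\sum_{i<j}e_{ij}\bigr)$. Identify the triangles with $J_+$ and the other cycles with $J_-$ in any way. The vectors $\rho+r_\gamma$ have all coordinates $\pm\frac14$, and any two differ in four places. So $w\colon\eps_\gamma\mapsto\rho+r_\gamma$ is an isometry. It fixes $e_I$ and $\eo$ by \eqref{Sums}, and it preserves $\EE$ because $2\rho,r_\gamma\in\EE$. Hence $w\in W(D_6)$. By \eqref{Action}, the coordinates $t$ and $s$ of the configuration $c(w^{-1}T)$ satisfy
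\[
\frac{t(z_\gamma)}{t(z_0)}=\LL_T(r_\gamma)=\LL_\gamma,\qquad
\frac{s(z_0)}{s(z_\gamma)}=\An_T\bigl(w(\eps^*_0-\eps^*_\gamma)\bigr)=\An_\gamma .
\]
The required transformation is the change of coordinate from $t/t(z_0)$ to $s(z_0)/s$.
\end{proof}

\end{document}
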